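# Brane-Antibrane Molecules at Threefold Singularities

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the force between a fractional D0-brane and a fractional antibrane at a Calabi-Yau orbifold $\mathbb C^3/\Gamma$, at cylinder order and at all separations. Adjacent pairs, which repel at the $\mathbb Z_2$ ALE singularity, need not repel here. For $\Gamma=\mathbb Z_2\times\mathbb Z_n$ with $n\ge3$ odd, we exhibit an adjacent pair whose potential has exactly one critical point, a non-degenerate minimum at nonzero distance. This gives an infinite family of tachyon-free, stable non-BPS molecules in exactly solvable backgrounds, with size asymptotic to $n\sqrt{3\alpha'}$. Apart from finitely many groups, every other adjacent pair at an abelian threefold singularity repels at all distances. We also determine the sign of the force for every pair when $\Gamma=\mathbb Z_N\times\mathbb Z_N$, and find a molecule for Klein's group of order 168.

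## 1. Introduction

A D-brane and its antibrane in flat space attract, and they annihilate once a tachyon appears between them [1,2]. At an orbifold singularity there are several species of fractional brane, and the tachyon is absent when the brane and the antibrane belong to different species. The fate of such a pair is decided by the force between them.

Mukhi, Suryanarayana and Tong [3] computed this force at the $\mathbb Z_2$ ALE singularity, where the pair is T-dual to a brane and an antibrane suspended in adjacent intervals between NS5-branes. They found that adjacent pairs repel at all distances, and suggested that attraction and repulsion might be combined to give stable non-BPS configurations. In geometries built from ADE singularities, the sign of the interaction was later related to the intersection number of the wrapped cycles [4].

Two attempts to hold a non-BPS pair at a finite distance are closest to the present work. Mukhi and Suryanarayana [5] rotated the NS5-branes, so that the tension of the stretched branes supplies a restoring force. Orbifold methods do not apply to that background, and they had to assume that the rotation leaves the repulsion unchanged. Their minimum moves off the origin only when the NS5-branes are a distance of order $\sqrt{\alpha'}/g_s$ apart. Corley and Lowe [6] computed an exact cylinder amplitude between stable non-BPS branes on a K3 orbifold. The equilibrium they found is a maximum, and they posed the construction of a minimum as a challenge.

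Here we obtain such minima from the cylinder amplitude alone, by passing to Calabi-Yau threefold orbifolds. In these backgrounds the forces at short and long distance are governed by different matrices, and they can have opposite signs. When the first is repulsive and the second attractive, the pair forms a molecule. We borrow this name from Ref. [7], where it describes a weakly bound pair of fractional D-particles on a K3 orbifold. Unlike the two-centre states of Ref. [8], our molecules preserve no supersymmetry. We know of no earlier brane-antibrane pair at a non-compact orbifold whose exact cylinder potential has been shown to have a minimum at nonzero distance.

As in Ref. [3], "force" always means the static force at leading order in $g_s$. At this order our statements are exact in $\alpha'$.

Section 2 sets up the amplitude for any finite $\Gamma\subset SU(3)$ and gives a criterion for a unique minimum. In Section 3 we derive a sign rule for abelian groups, which settles $\mathbb Z_N\times\mathbb Z_N$ completely. In Section 4 we show that adjacent pairs repel, apart from one family and a finite list of groups that we leave undecided. Section 5 shows that the members of this family are molecules. A non-abelian example is worked out in Section 6.

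## 2. Brane-Antibrane Pairs at a Threefold Singularity

Consider type IIA string theory on $\mathbb R^{3,1}\times\mathbb C^3/\Gamma$, without discrete torsion. We assume that no nonzero vector of $\mathbb C^3$ is fixed by all of $\Gamma$. The fractional D0-branes are labelled by the irreducible representations $\rho_i$ of $\Gamma$, with characters $\chi_i$ [9,10,11]. Let $A_{ij}$ be the multiplicity of $\rho_j$ in $\mathbb C^3\otimes\rho_i$. We call $i\ne j$ *adjacent* if $A_{ij}+A_{ji}>0$.

Place a brane of type $i$ and an antibrane of type $j$ at distance $r$ in $\mathbb R^3$. The antibrane has all the RR charges of the brane $j$ reversed, both twisted and untwisted. The potential is the zero-point energy of the strings joining them:

$$
V(r)=-\frac1{\sqrt{8\pi^2\alpha'}}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-yt}\,Z(t),\qquad y=\frac{r^2}{2\pi\alpha'} . \tag{2.1}
$$

Here $Z(t)$ is the trace of $q^{2\alpha'M^2}$ over bosons minus fermions, for strings of one orientation at $r=0$. We write $q=e^{-\beta}$ and $\beta=\pi t$ throughout.

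Let $g\in\Gamma$ have eigenvalues $z_a=e^{2\pi i\nu_a}$, with $\nu_1+\nu_2+\nu_3=0$. With $g$ inserted, the even spin structures contribute

$$
\Theta_\alpha=\frac{\theta_\alpha(0)}{\eta^3}\prod_{a=1}^3\frac{2\sin(\pi\nu_a)\,\theta_\alpha(\nu_a)}{\theta_1(\nu_a)},\qquad \alpha=2,3,4, \tag{2.2}
$$

at modular parameter $it$. The odd spin structure vanishes for static branes. Two branes give $\frac12(\Theta_3-\Theta_4-\Theta_2)$, which is zero by the Riemann identity. The opposite GSO projection therefore gives $\frac12(\Theta_3+\Theta_4-\Theta_2)=\Theta_4$. Projecting onto invariant states,

$$
Z=\frac{Z_0}{|\Gamma|}\sum_{g\in\Gamma}\chi_i(g)\,\overline{\chi_j(g)}\;h(z_1)h(z_2)h(z_3), \tag{2.3}
$$

where, for $|z|=1$,

$$
Z_0=\frac1q\prod_{k\ge1}\left(\frac{1-q^{2k-1}}{1-q^{2k}}\right)^8,\qquad
h(z)=\prod_{k\ge1}\frac{|1-zq^{2k-1}|^2\,(1-q^{2k})^2}{|1-zq^{2k}|^2\,(1-q^{2k-1})^2}. \tag{2.4}
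$$

We have $h(1)=1$ and $h(-1)=\varphi(q)^2$, where $\varphi(x)=\sum_{k\in\mathbb Z}x^{k^2}$. As a check, the $\mathbb Z_2$ ALE singularity gives $Z=\frac12Z_0\,(1-\varphi(q)^4)$, which is the repulsive amplitude of Ref. [3].

The light spectrum follows from the expansion at large $t$:

$$
Z=\delta_{ij}\,q^{-1}-(2\delta_{ij}+A_{ij}+A_{ji})+O(q). \tag{2.5}
$$

From now on we take $i\neq j$. The tachyon is then projected out. There are no massless bosons, since the reversed GSO projection removes them, and adjacent pairs have massless fermions.

For small $t$, a modular transformation gives $Z_0=16t^4(1+O(e^{-2\pi/t}))$ and, for $0<\nu<1$,

$$
h(e^{2\pi i\nu})=\frac{\sin\pi\nu}{t}\prod_{k\ge1}\coth\frac{\pi(k-1+\nu)}t\,\coth\frac{\pi(k-\nu)}t\,\tanh^2\frac{\pi k}t . \tag{2.6}
$$

Let $B=A-A^T$ and $|B|=\sqrt{B^TB}$. The columns of the character table diagonalise $B$, with eigenvalues of modulus $|{\rm tr}\,g-\overline{{\rm tr}\,g}|=8\prod_a|\sin\pi\nu_a|$. Hence $Z=2|B|_{ij}\,t+O(t^2)$. Inserting the two limits in (2.1), we find

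$$
V'(0^+)=-\frac{A_{ij}+A_{ji}}{2\pi\alpha'},\qquad\quad V(r)=-\frac{|B|_{ij}}{r}+O(r^{-3})\quad(r\to\infty). \tag{2.7}
$$

Adjacent pairs thus always repel at short distance. Their Coulomb force is set by an entry of the matrix $|B|$, which can have either sign. If $|B|_{ij}>0$, the potential attains a negative minimum at some $0<r<\infty$.

To control intermediate distances, note that $V'(r)$ is a positive multiple of

$$
\Phi(y)=\int_0^\infty\frac{dt}{t^{1/2}}\,e^{-yt}Z(t). \tag{2.8}
$$

If $Z<0$ for all $t$ the pair repels at every distance, and if $Z>0$ for all $t$ it attracts at every distance. Suppose instead that the pair is adjacent, that $|B|_{ij}>0$, and that $Z$ is positive for $t<t_*$ and negative for $t>t_*$. Then

$$
\frac{d}{dy}\left(e^{yt_*}\Phi\right)=\int_0^\infty\frac{dt}{t^{1/2}}\,(t_*-t)\,e^{-y(t-t_*)}Z(t)>0 . \tag{2.9}
$$

This is the simplest case of Descartes' rule for Laplace integrals [12]. By (2.7), $\Phi$ is negative for small $y$ and positive for large $y$, so it has exactly one zero, which is simple. Therefore *$V$ has exactly one critical point $r_*>0$, and $V''(r_*)>0$, $V(r_*)<0$.*

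## 3. Abelian Orbifolds and Non-Adjacent Pairs

Now let $\Gamma$ be abelian, so that the $z_a$ are characters of $\Gamma$. The Fourier series of the Jacobi function ns [13] reads

$$
h(e^{2\pi i\nu})=1+4\sin\pi\nu\sum_{k\ge0}\frac{\sin(2k+1)\pi\nu}{e^{(2k+1)\beta}-1}.
$$

It follows that $h(z)=\sum_{k\in\mathbb Z}h_kz^k$, with

$$
h_k=\tfrac12\left[\coth\beta(k+\tfrac12)-\coth\beta(k-\tfrac12)\right]=\frac{\sinh\beta}{\cosh\beta-\cosh2\beta k}. \tag{3.1}
$$

So $h_0>0$, while all the other coefficients are negative. For $k\ge1$ define

$$
u_k=-\frac{h_k}{h_0}=\frac{\sinh^2(\beta/2)}{\sinh\beta(k-\frac12)\,\sinh\beta(k+\frac12)},\qquad \bar u_k=\frac1{4k^2-1}.
$$

Since $\sinh cx\ge c\sinh x$ for $c\geq1$ and $x>0$, we have

$$
u_1\le\tfrac13,\qquad u_k\le3u_1\bar u_k . \tag{3.2}
$$

A *weight* is a triple of integers $m=(m_1,m_2,m_3)$ modulo $(1,1,1)$, and it defines the character $z^m=\prod_a z_a^{m_a}$. The weights that are trivial on $\Gamma$ form a lattice $\Lambda$ of index $|\Gamma|$. If $\chi_j/\chi_i=z^\ell$, then (2.3) becomes

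$$
Z=Z_0\sum_{m\in\ell+\Lambda}C(m),\qquad C(m)=\sum_{k\in\mathbb Z}h_{m_1+k}\,h_{m_2+k}\,h_{m_3+k}. \tag{3.3}
$$

The zero weight does not occur, because $i\ne j$. We call $m$ a *wall weight* if exactly two of its entries coincide, and *generic* if all three differ. The sign rule is that *for every $t$, $C(m)$ is negative for wall weights and positive for generic weights.*

First take a wall weight $(\pm s,0,0)$ with $s\ge1$. In $\sum_kh_k^2h_{k\pm s}$, every term is negative except the one with $k=\mp s$. Keeping that term and the one with $k=0$,

$$
C(\pm s,0,0)<h_0h_s(h_0+h_s)=-h_0^3\,u_s(1-u_s)<0 . \tag{3.4}
$$

For a generic weight, use (3.1) to continue $f(k)=\prod_ah_{m_a+k}$ to complex $k$. This function has period $i\pi/\beta$ and vanishes as ${\rm Re}\,k\to\pm\infty$. Modulo the period, its poles lie at half-integers $k_s$ and are at most double. By Liouville's theorem,

$$
f(k)=\sum_s\left[R_s\coth\beta(k-k_s)+\frac{D_s}{\sinh^2\beta(k-k_s)}\right],\qquad\sum_sR_s=0 .
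$$

We compare the sum of $f$ over the integers with its integral along ${\rm Im}\,k=\pi/2\beta$, cutting both off symmetrically. Each coth gives $-2k_s$ in both cases. Each double pole gives $\sum_k\sinh^{-2}\beta(k+\frac12)$ in the sum and $-2/\beta$ in the integral. On the line of integration, $h_k$ becomes the positive function

$$
p(x)=\tfrac12\left[\tanh\beta(x+\tfrac12)-\tanh\beta(x-\tfrac12)\right].
$$

Hence

$$
C(m)=\int_{-\infty}^\infty dx\,\prod_ap(x+m_a)+\kappa\sum_sD_s,\qquad \kappa=\frac2\beta+\sum_{k\in\mathbb Z}\frac1{\sinh^2\beta(k+\frac12)} . \tag{3.5}
$$

A double pole occurs only when two entries differ by one, say $m_1=m_2+1$. It lies at $k_s=-m_2-\frac12$ and has $D_s=-\frac14h_{m_3+k_s}$. As $m_3$ differs from both $m_1$ and $m_2$, we have $|m_3+k_s|\ge\frac32$, and there (3.1) is negative. So $D_s>0$, and $C(m)>0$.

One consequence is immediate. *If $\chi_j/\chi_i$ is not a power of any of $z_1,z_2,z_3$, the pair attracts at every distance.* Indeed, the coset $\ell+\Lambda$ then contains no wall weight. Such a pair has no tachyon, so it settles into a stable bound state at $r=0$.

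For $\Gamma=\mathbb Z_N\times\mathbb Z_N$, the group of all diagonal elements with $z_a^N=1$, the converse also holds. Take $\ell=(s,0,0)$ with $s\not\equiv0 \bmod N$, and let $\hat h_k$ be the sum of the $h_{k'}$ with $k'\equiv k \bmod N$. Then

$$
Z=Z_0\sum_{k\bmod N}\hat h_k^2\,\hat h_{k+s}.
$$

All $\hat h_k$ with $k\not\equiv0$ are negative, and $\sum_k\hat h_k=h(1)=1$, so $\hat h_0>|\hat h_s|$. The argument leading to (3.4) now gives $Z<0$.

This has a simple description in the T-dual brane box model [14]. There, NS5-branes cut a torus into $N\times N$ boxes, and a fractional brane fills one box. Multiplication by $z_2$, $z_3$ or $z_1$ moves it one step along a row, a column or a distinguished diagonal. *A brane and an antibrane in different boxes repel at all distances if they share a row, a column or such a diagonal, and otherwise attract at all distances.*

## 4. Adjacent Pairs That Repel

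Let $\Gamma$ still be abelian, and write $e_1=(1,0,0)$, $e_2=(0,1,0)$, $e_3=(0,0,1)$. For an adjacent pair we can take $\ell=e_1$, after relabelling the axes and using $C(-m)=C(m)$. Let $N_a\ge2$ be the order of $z_a$. We will establish the following.

*Suppose that one of $N_2,N_3$ equals 2, or that $|\Gamma|>2000$. Then the pair repels at every distance, unless $\{N_2,N_3\}=\{2,n\}$ with $n$ odd.*

We begin with $N_2=2$. The elements with $z_2=1$ are $(\zeta,1,\zeta^{-1})$ with $\zeta^n=1$, for some $n$. Here $n\ge2$, since otherwise $\Gamma=\mathbb Z_2$ would fix a vector. The other $n$ elements are $(z_1,-1,-z_1^{-1})$, where $z_1$ runs over the solutions of $z_1^n=\sigma$ for a fixed sign $\sigma$.

The product formula (2.4) gives $h(z)h(-z)=h(-1)\,\tilde h(z^2)$, where $\tilde h$ is $h$ with $q$ replaced by $q^2$. Therefore

$$
\frac{2Z}{Z_0}=S_n+\frac{\varphi(q)^4}{n}\sum_{z_1^n=\sigma}z_1\tilde h(z_1^2),\qquad S_n=\frac1n\sum_{\zeta^n=1}\zeta\,h(\zeta)^2 . \tag{4.1}
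$$

We first show that $S_n<0$. For $n=2$ this is clear, as $S_2=\frac12(1-\varphi(q)^4)$. For $n\geq3$, apply the argument of (3.5) to two factors. It gives, for $l\neq0$,

$$
\sum_kh_kh_{k+l}=I_l-\frac\kappa4\,\delta_{|l|,1},\qquad I_l=\int p(x)p(x+l)\,dx>0,
$$

and so

$$
S_n=-\frac\kappa4+\sum_{k\in\mathbb Z}I_{1+kn}. \tag{4.2}
$$

The numbers $|1+kn|$ are distinct positive integers. Also $\sum_lp(x+l)=1$ and $\int p=1$, so $\sum_{l\in\mathbb Z}I_l=1$, while direct integration gives $I_0=\coth\beta-1/\beta$. The sum in (4.2) is thus at most $\frac12(1-I_0)$. Expanding $\kappa$ in powers of $q$, we have

$$
\kappa=\frac2\beta+4E,\qquad E=\sum_{k\ge1}\frac{k}{\sinh k\beta}. \tag{4.3}
$$

Combining these facts,

$$
S_n\le-E-b<0,\qquad b=\frac1{e^{2\beta}-1}. \tag{4.4}
$$

Now consider the second term of (4.1). For even $n$ it vanishes, by $z_1\to-z_1$. For odd $n$, the Fourier series of $\tilde h$ gives

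$$
\frac{2Z}{Z_0}=S_n-\sigma\,\varphi(q)^4P_n,\qquad P_n=\sum_{l\in L_n}\frac{\sinh2\beta}{2\sinh(2l-1)\beta\,\sinh(2l+1)\beta}, \tag{4.5}
$$

where $L_n$ is the set of $l\ge1$ such that $n$ divides $2l-1$ or $2l+1$. Thus $Z<0$ unless $n$ is odd and $\sigma=-1$. That is exactly the case in which $N_3$ is odd, and then $N_3=n$.

Next suppose that $N_2,N_3\ge3$. We will show that the wall weight $e_1$ outweighs all the generic weights in its coset.

Let the entries of a generic weight $m$, in increasing order, have gaps $k,l\ge1$. In the sum defining $C(m)$, only the three terms containing $h_0$ are positive. By (3.2),

$$
C(m)<3u_1h_0^3\,W(m),\qquad W(m)=\bar u_k\bar u_l+(\bar u_k+\bar u_l)\,\bar u_{k+l}.
$$

On the other hand, (3.4) gives $C(e_1)<-\frac23u_1h_0^3$, and the remaining wall weights are negative. So $Z<0$ for all $t$ as soon as

$$
\Sigma\equiv\sum_{\text{generic }m\,\in\,e_1+\Lambda}W(m)<\frac29 . \tag{4.6}
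$$

This condition no longer involves $t$.

To estimate $\Sigma$, use the norm $\|m\|=\max_am_a-\min_am_a$, which equals $k+l$. Since $\bar u_k$ is convex and log-convex, $W$ is largest at fixed norm $s$ when one gap equals 1. Call this largest value $W_s$. With $x=s(s-1)$,

$$
W_s=\frac2{3(4x-3)}+\frac1{(4x-3)(4x+1)} .
$$

The product $xW_s$ decreases with $x$, and so

$$
W_2=\frac7{45},\qquad W_s\le\frac{0.202}{s(s-1)}\quad(s\ge3). \tag{4.7}
$$

Each ordered pair of gaps belongs to six weights, and $\sum_{k\ge k_0}\bar u_k=1/(4k_0-2)$. If $k+l\ge s$, one of the gaps is at least $s/2$. This gives a bound on the tail:

$$
\sum_{\text{generic }m,\ \|m\|\ge s}W(m)\le6\left[\frac1{2(s-1)}+\frac1{4s-2}\right]\le\frac9{2(s-1)} . \tag{4.8}
$$

Let $v$ be a shortest nonzero vector of $\Lambda$. Our assumptions exclude $v=\pm e_a$, $\pm2e_2$ and $\pm2e_3$. The contribution $\Sigma_v$ of the weights $e_1+kv$ is bounded as follows.

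- If $\|v\|=2$, then up to sign $v$ is $2e_1$, $e_2-e_3$, $e_1-e_2$ or $e_1-e_3$. In the first case there are no generic weights. In the others, the generic weights have norms $2|k|\ge4$ or $|2k+1|\ge3$, and each value occurs at most twice. So $\Sigma_v\le2\sum_{s\ge3}W_s\le0.202$.
- If $\|v\|=3$, the norms of $e_1\pm v$ are at least 2 and add up to at least 6. The other norms are at least $3|k|-1$. So
$$\Sigma_v\le W_2+W_4+2\sum_{k\ge2}W_{3k-1}\le\frac7{45}+\frac{0.202}{12}+0.404\left(\frac{\pi}{3\sqrt3}-\frac12\right)<0.215 .$$
- If $\|v\|\ge4$, the norms are at least $4|k|-1$. So $\Sigma_v\le0.404\,(\frac\pi8-\frac14\log2)<0.09$.

Any other $v'\in\Lambda$ is linearly independent of $v$. The unit ball of our norm is the hexagon with vertices $\pm e_a$, so

$$
|\Gamma|\le|\det(v,v')|\le\|v\|\,\|v'\|.
$$

Now let $|\Gamma|>2000$. If $\|v\|\le3$, then $\|e_1+v'\|\ge666$, and (4.8) gives $\Sigma<0.215+0.007<\frac29$. If $\|v\|\ge4$, then $\|v'\|\geq\|v\|$ implies $\|e_1+v'\|\ge44$, and $\Sigma<0.09+0.105<\frac29$. In both cases (4.6) holds, which completes the argument.

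## 5. Adjacent Pairs That Bind

We turn to the exceptional family. The group is

$$
\Gamma=\{(\epsilon\zeta^{-1},\,\epsilon,\,\zeta):\ \epsilon=\pm1,\ \zeta^n=1\}\cong\mathbb Z_2\times\mathbb Z_n,\qquad n\ge3\ \text{odd},
$$

and $\chi_j/\chi_i=z_1$. For $n=3$ this is the $\mathbb Z_6$ orbifold with weights $(1,3,2)$. In the dual picture, the brane and the antibrane fill diagonally neighbouring boxes of a $2\times n$ grid. We will show that *for every odd $n\ge3$, the potential has exactly one critical point, which is a non-degenerate global minimum at nonzero separation.*

By (4.5) and the modular property of $\varphi$, the sign of $Z$ is that of

$$
G(t)\equiv\frac{2t^3Z}{Z_0}=t^3S_n+tP_n\,\varphi(e^{-\pi/t})^4 . \tag{5.1}
$$

We need two properties of $P_n$. First, $tP_n$ decreases with $t$, because $\beta/\sinh(2l-1)\beta$ and $\sinh2\beta/\sinh(2l+1)\beta$ both do. Second, extending the sum in (4.5) to all $l\geq1$ makes it telescope, so $P_n\le b$.

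As $t\to0$, $t^3S_n$ vanishes and

$$
G(0^+)=\frac1\pi\sum_{l\in L_n}\frac1{4l^2-1}=\frac2\pi\sum_{k>0\ \rm odd}\frac1{k^2n^2-4}=\frac1{4n}\tan\frac\pi n . \tag{5.2}
$$

Since $Z\simeq8G(0^+)\,t$, this means that $|B|_{ij}=\frac1n\tan\frac\pi n>0$. The Coulomb force is attractive, so a minimum exists. By Section 2, it remains to show that $G$ changes sign only once. We treat large and small $t$ separately.

For $t\ge0.31$ we use the open string channel. From (4.4) and $P_n\le b$,

$$
\frac{2Z}{Z_0}\le(\varphi(q)^4-1)\,b-E . \tag{5.3}
$$

Write a positive integer as $2^kM$ with $M$ odd, and let $d(M)$ be the sum of the divisors of $M$. The coefficient of $q^{2^kM}$ in $E$ is $2^{k+1}d(M)$. By Jacobi's four-square theorem, the coefficient in $\varphi(q)^4$ is $8d(M)$ for $k=0$ and $24d(M)$ for $k\ge1$. Hence $\varphi(q)^4-1\le6E$. For $t\ge0.31$ we have $e^{2\beta}>7$, so $b<\frac16$ and (5.3) is negative.

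For $t\le0.31$ we use the closed string channel. The Fourier transforms that we need are

$$
\int p(x)\,e^{2\pi i\nu x}dx=\frac{\sin\pi\nu}{t\sinh(\pi\nu/t)},\qquad
\int\frac{x\,e^{2\pi i\nu x}}{\sinh\beta x}\,dx=\frac1{2t^2\cosh^2(\pi\nu/t)} .
$$

Poisson resummation of (4.2) and (4.3) then gives

$$
t^3S_n=-\frac t4\sum_{k\in\mathbb Z}\frac1{\cosh^2(\pi k/t)}+\frac1n\sum_{k\in\mathbb Z}\cos2x_k\,\frac{t\sin^2x_k}{\sinh^2(x_k/t)},\qquad x_k=\frac{\pi k}n . \tag{5.4}
$$

The $k=0$ term of the second sum is understood as a limit and contributes $t^3/n$.

The $t$-derivative of the first term is at most $-\frac14$. Using $\sin^2x_k\le x_k^2$, the derivative of the second is at most

$$
\frac{t^2}n\sum_{k\in\mathbb Z}\psi(x_k/t),\qquad \psi(u)=\frac{u^2}{\sinh^2u}+\frac{2u^3\cosh u}{\sinh^3u}.
$$

Both parts of $\psi$ decrease for $u>0$. For the second part this is equivalent to $3\sinh w\le w(\cosh w+2)$ with $w=2u$, which holds term by term in the Taylor series. We also have $\psi(0)=3$ and $\int_0^\infty\psi=2\pi^2/3$. Comparing the sum with the integral, the derivative of the second term is at most

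$$
\frac{3t^2}n+\frac{4\pi}3t^3<0.221 .
$$

Finally, $tP_n$ is decreasing and is bounded by $tb\le1/2\pi$. The derivative of $\varphi(e^{-\pi/t})^4$ increases on this range and is less than $0.011$ at $t=0.31$. So the last term of (5.1) has derivative less than $0.002$. Altogether,

$$
G'(t)<-0.25+0.221+0.002<0\qquad(0<t\le0.31).
$$

Thus $G$ starts positive, decreases strictly up to $t=0.31$, and is negative from there on. It changes sign exactly once, and the claim follows from (2.9).

The origin of the balance is visible at large $r$. From (2.3) and (2.6),

$$
V(r)=-\frac{\tan(\pi/n)}{n\,r}+\left(1+\frac4n\right)\frac{\pi\alpha'}{r^3}+O(r^{-7}). \tag{5.5}
$$

The attraction comes from twisted fields localised at the origin of $\mathbb C^3$, which propagate in four dimensions. The repulsion comes from twisted fields on the two lines of ALE singularities, which propagate in six.

We can also find the size of the molecule at large $n$. Set $t=\tau/n^2$. The terms of $tP_n$ are dominated by their values at $t=0$, so $n^2tP_n\to\pi/4$. From (4.2) and (5.4), $n^2t^3S_n\to-\tau/4$. Hence

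$$
n^4Z(\tau/n^2)\to2\tau(\pi-\tau).
$$

The bounds $|S_n|\le\kappa/4$ and $tP_n\le G(0^+)$ give $|Z|\le K(t^2+t/n^2)\,e^{4t}$, with $K$ independent of $n$. Dominated convergence in (2.1) then yields

$$
n^3\sqrt{\alpha'}\;V\big(n\sqrt{\alpha'}\,R\big)\to\pi\left(\frac1{R^3}-\frac1R\right),
$$

locally uniformly in $R>0$. Each $V$ has a single critical point, so the minima converge as well:

$$
r_*\sim n\sqrt{3\alpha'},\qquad V(r_*)\sim-\frac{2\pi}{3\sqrt3\;n^3\sqrt{\alpha'}}\qquad(n\to\infty). \tag{5.6}
$$

Let us now examine the other possible instabilities. Every $z_a$ is nontrivial, so neither constituent has a massless scalar other than its position in $\mathbb R^3$. The strings between them contain no tachyonic or massless bosons. The relative position is therefore the only light bosonic degree of freedom apart from the centre of mass.

The charges of the fractional branes are linearly independent. Any collection of well-separated fractional branes and antibranes with the same total charge thus weighs at least as much as the two constituents. Since $V(r_*)<0$, the molecule cannot decay into such a collection.

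Each constituent has mass $1/(2ng_s\sqrt{\alpha'})$, while $V$ is independent of $g_s$. At fixed $n$, the zero-point motion, the velocity-dependent forces and the higher-genus terms are all suppressed by powers of $g_s$. In the usual sense of perturbation theory, they shift a non-degenerate minimum without removing it.

## 6. A Non-Abelian Example

Molecules also occur for non-abelian groups. Take Klein's group $PSL(2,7)\subset SU(3)$, of order 168. Since $\mathbf 3\otimes\mathbf 3=\bar{\mathbf 3}\oplus\mathbf 6$, the representations $\mathbf 3$ and $\mathbf 6$ are adjacent.

The product of their characters is 18 on the identity and $-2$ on the 21 involutions. It is $(1\mp i\sqrt7)/2$ on the two classes of order 7, which have 24 elements each, and zero elsewhere. So (2.3) gives

$$
Z=\frac{Z_0}{28}F,\qquad F=3-7H_2+4H_7, \tag{6.1}
$$

where $H_2=\varphi(q)^4$ and $H_7=h(\omega)h(\omega^2)h(\omega^4)$, with $\omega=e^{2\pi i/7}$. By (2.6),

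$$
t^3H_7=\frac{\sqrt7}8\,\frac{\varphi(-x^7)^7}{\varphi(-x)},\qquad x=e^{-2\pi/7t}, \tag{6.2}
$$

where we used $\varphi(-x)=\prod_{k\geq1}(1-x^k)/(1+x^k)$. Hence $|B|_{ij}=1/\sqrt7$, and the pair attracts at long distance.

Again $Z$ changes sign only once. For $t\ge\frac12$ we have $q<\frac29$. Taking the logarithm of (2.4),

$$
\log H_2=8\sum_{k\ \rm odd}\frac{q^k}{k(1+q^k)},\qquad\log H_7=7\sum_{7\nmid k}\frac{q^k}{k(1+q^k)} .
$$

Therefore

$$
\log\frac{H_2}{H_7}\ge\frac q{1+q}-\frac{7q^2}{2(1-q^2)}>0,
$$

and so $F<3-3H_2<0$.

For $t\le\frac12$ we have $x<\frac16$, together with $\varphi(-x)\ge1-2x$ and $\varphi'(-x)\le2$. The factor $\varphi(-x^7)$ is at most 1 and decreases with $t$. The function $t^3H_2=t\,\varphi(e^{-\pi/t})^4$ has derivative at least 1. Finally $dx/dt\le14/(\pi e^2)<0.61$. Thus

$$
\frac d{dt}(t^3F)\le9t^2-7+\frac{\sqrt7}2\,\frac{2}{(1-2x)^2}\,\frac{dx}{dt}<2.25-7+3.7<0 .
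$$

By Section 2, the potential has a single critical point, a non-degenerate minimum at nonzero separation. Neither constituent has additional massless scalars, because $\mathbf 3\otimes\mathbf 3$ does not contain $\mathbf 3$ and $\mathbf 3\otimes\mathbf 6=\bar{\mathbf 3}\oplus\mathbf 7\oplus\mathbf 8$ does not contain $\mathbf 6$.

## 7. Concluding Remarks

The repulsion between adjacent pairs found in Ref. [3] extends to almost all abelian threefold singularities. Among sufficiently large abelian groups it fails for just one family. There, attraction and repulsion arise at the same order in $g_s$ and balance at a unique distance, with no parameter to adjust.

One case of the abelian classification remains open. We have not decided the general adjacent pair with $N_2,N_3\ge3$ and $|\Gamma|\le2000$, although (4.6) is a sufficient test for any given group. A uniform treatment will need sharper estimates. For example, $\mathbb Z_8$ with weights $(1,2,5)$ has $Z=\frac18Z_0(1-\varphi(q)^4)$, so the pair repels but its Coulomb term vanishes. The results of Sections 3, 5 and 6 do not depend on this restriction.

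We have not classified the non-abelian groups. For these, the sign of $|B|_{ij}$ can be read from the character table, which gives a quick way to look for further molecules. It would also be interesting to follow the molecules away from the orbifold point, and to learn whether several branes and antibranes can bind into larger clusters.

## References

[1] T. Banks and L. Susskind, *"Brane-Anti-Brane Forces"*, hep-th/9511194.

[2] A. Sen, *"Non-BPS States and Branes in String Theory"*, hep-th/9904207.

[3] S. Mukhi, N.V. Suryanarayana and D. Tong, *"Brane-Antibrane Constructions"*, hep-th/0001066.

[4] M. Aganagic, C. Beem and B. Freivogel, *"Geometric Metastability, Quivers and Holography"*, arXiv:0708.0596.

[5] S. Mukhi and N.V. Suryanarayana, *"A Stable Non-BPS Configuration From Intersecting Branes and Antibranes"*, hep-th/0003219.

[6] S. Corley and D.A. Lowe, *"Forces Between Stable Non-BPS Branes"*, hep-th/0108178.

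[7] O. Bergman and M.R. Gaberdiel, *"Non-BPS States in Heterotic - Type IIA Duality"*, hep-th/9901014.

[8] F. Denef, *"Quantum Quivers and Hall/Hole Halos"*, hep-th/0206072.

[9] M.R. Douglas, B.R. Greene and D.R. Morrison, *"Orbifold Resolution by D-Branes"*, hep-th/9704151.

[10] D.-E. Diaconescu and J. Gomis, *"Fractional Branes and Boundary States in Orbifold Theories"*, hep-th/9906242.

[11] M. Billó, B. Craps and F. Roose, *"Orbifold Boundary States from Cardy's Condition"*, hep-th/0011060.

[12] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Springer, Part V.

[13] E.T. Whittaker and G.N. Watson, *A Course of Modern Analysis*, Cambridge University Press, Chapters 21 and 22.

[14] A. Hanany and A. Zaffaroni, *"On the Realization of Chiral Four-Dimensional Gauge Theories Using Branes"*, hep-th/9801134; A. Hanany and A.M. Uranga, *"Brane Boxes and Branes on Singularities"*, hep-th/9805139.
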